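\documentclass[reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\kk{\mathbf{k}}
\newcommand\D{\mathcal{D}}
\newcommand\X{\mathcal{X}}
\newcommand\Ker{\mathcal{K}}
\newcommand\Cok{\mathcal{C}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Optimal torsion bounds for abelianization]{Optimal torsion bounds for abelianization in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

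\subjclass[2020]{55N91 (14M15, 55R40, 57T15)}
\keywords{Equivariant cohomology, torsion index, divided differences}

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$ and torsion index $t(G)$. When $t(G)$ is invertible in the coefficient ring, Holm and Sjamaar identified the $G$-equivariant cohomology of a $G$-space with the part of its $T$-equivariant cohomology killed by the divided differences. We show that over any ring the kernel and the cokernel of the comparison map are killed by $t(G)$, and that for every $G$ there is a smooth projective variety for which, over the integers, both have exponent exactly $t(G)$. We also determine which primes must be inverted in each degree, find the optimal bound for the map to the Weyl invariants, and answer a question of Holm and Sjamaar about these invariants.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

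Let a compact connected Lie group $G$, with maximal torus $T$ and Weyl group $W$, act on a space $X$. By a theorem going back to Borel, the projection of homotopy quotients $p_X\colon X_T\to X_G$ identifies $H_G^*(X;\Q)$ with $H_T^*(X;\Q)^W$. Holm and Sjamaar \cite{HS} studied other coefficient rings $\kk$. They showed that Demazure's algebra of divided differences acts on $H_T^*(X;\kk)$ and that its augmentation left ideal $I$ kills the image of $p_X^*$. Their main theorem, \cite[Theorem 2.6]{HS}, is that
\begin{equation}\label{eq:map}
p_X^*\colon H_G^*(X;\kk)\longrightarrow H_T^*(X;\kk)^I
\end{equation}
is an isomorphism if Grothendieck's torsion index $t(G)$ is a unit in $\kk$.

Less was known without this hypothesis. By \cite[Proposition 2.1]{HS}, $t(G)$ always kills the kernel of \eqref{eq:map}. It also kills the cokernel if $X$ is compact, $\kk$ is a principal ideal domain of characteristic $0$, and $H_T^*(X;\kk)$ is torsion-free. For a point these bounds are due to Totaro \cite[Theorem 1.3]{To1}, and Feshbach \cite{Fe} showed that the cokernel can be nonzero. The case of a point does not suggest that $t(G)$ is the right constant. The torsion in $H^*(B\mathrm{Spin}(n);\Z)$ is killed by $2$ \cite{Ko}, whereas $t(\mathrm{Spin}(n))$ grows exponentially \cite{To1}.

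Our main result, Theorem \ref{thm:main}, says that $t(G)$ is nevertheless the exact constant, for every $G$. It kills the kernel and the cokernel of \eqref{eq:map} for all $X$ and $\kk$, and there is a smooth projective variety for which both groups, with $\kk=\Z$, contain an element of order $t(G)$. For $E_8$, for instance, this order is $2880$ by \cite{To2}. More precisely, we attach to each $X$ an ideal of $\kk$ containing $t(G)$, and we show that it is the optimal bound for the $G$-spaces which map to $X$. Our second result, Theorem \ref{thm:degree}, gives a necessary and sufficient condition on $\kk$ for \eqref{eq:map} to be bijective in a given degree for all $X$.

Section \ref{sec:weyl} treats the map to $H_T^*(X;\kk)^W$. For nonabelian $G$ it is an isomorphism for all $X$ if and only if $2t(G)$ is a unit in $\kk$. We give an algebraic formula for the optimal bound on its cokernel. The value is $t(G)$ or $2t(G)$. For even $t(G)$ both occur; the formula decides between them by a finite calculation, but we do not have a closed form. For compact Hamiltonian manifolds we do obtain the optimal bound in closed form. Finally, Holm and Sjamaar asked whether the difference between the two kinds of invariants is always detected by an ideal of $H^*(BT;\kk)$. Theorem \ref{thm:ideal} says that it is, and identifies the ideal.

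The upper bounds are short and use the operator of \cite[Lemma 2.8]{HS}; compare the work of Harada, Landweber and Sjamaar \cite{HLS} in K-theory. The new ingredient for the lower bounds is a bundle over a curve whose fibre is a product of flag varieties and whose monodromy group is $W$. We also use the Schubert calculus of \cite{BGG,De}, the Godeaux--Serre varieties \cite{Se}, Kac's calculations \cite{Ka} and, for Hamiltonian manifolds, a theorem of Bai and Pomerleano \cite{BP}.

\section{Divided differences and the torsion ideal}\label{sec:upper}

\subsection*{Demazure's algebra}

We keep the notation $G$, $T$, $W$ of the introduction. The letter $X$ stands for an arbitrary topological $G$-space and $\kk$ for a commutative ring with identity. Cohomology is singular, and we often abbreviate $p_X$ to $p$. Let $\X(T)$ be the character group and $S=H^*(BT;\Z)$ its symmetric algebra, with $S^j=H^{2j}(BT;\Z)$. Fix simple roots $\alpha_1,\dots,\alpha_r$, with reflections $s_1,\dots,s_r$. Let $N$ be the number of positive roots, $d\in S^N$ their product, and $w_0$ the longest element of $W$. Let $F=G/T$ be the flag variety and $e\in F$ the identity coset.

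Let $\D$ be the ring of endomorphisms of $S$ generated by $S$ and the operators $\delta_\alpha=\alpha^{-1}(1-s_\alpha)$ for all roots $\alpha$. Put $\delta_i=\delta_{\alpha_i}$. For $\Delta\in\D$ and $u\in S$ we write $\Delta u$ for the product in $\D$ and $\Delta(u)$ for the value. Reduced words in the $\delta_i$ give a basis $(\partial_w)_{w\in W}$ of the left $S$-module $\D$. The product $\partial_v\partial_w$ is $\partial_{vw}$ if the lengths add and $0$ otherwise. We put
$$
I=\{\Delta\in\D\mid\Delta(1)=0\}=\sum_i\D\delta_i,\qquad L=\sum_i\D(1-s_i)\subseteq I.
$$
For a left $\D$-module $A$ we denote by $A^I$ the subgroup killed by $I$. The subgroup killed by $L$ is $A^W$. The identities $1-s_\alpha=\alpha\delta_\alpha$ and $\delta_\alpha(1-s_\alpha)=2\delta_\alpha$ show that
\begin{equation}\label{eq:two}
2I\subseteq L,\qquad\alpha\delta_\alpha(a)=2\delta_\alpha(a)=0\quad\text{for all $a\in A^W$.}
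\end{equation}

We use the following facts from \cite[Section 1]{HS}, in particular Theorem 1.10 there. The actions of $S$ and $W$ on $H_T^*(X;\kk)$ extend to an $H_G^*(X;\kk)$-linear action of $\D$, in which $\delta_\alpha$ is push-pull along the $\mathbf{P}^1$-bundle associated with $\alpha$. This action commutes with pullback along $G$-maps and with pushforward along proper oriented $G$-maps. Moreover,
\begin{equation}\label{eq:leibniz}
\partial_{w_0}=p^*p_*,\qquad\delta_\alpha(a'a)=\delta_\alpha(a')a+s_\alpha(a')\delta_\alpha(a),
\end{equation}
where $p_*$ is integration over the fibre $F$ of $p$. The torsion index is the positive integer defined by $\partial_{w_0}(S^N)=t(G)\Z$.

\subsection*{The upper bound}

Let $\Ker(X;\kk)$ and $\Cok(X;\kk)$ be the kernel and the cokernel of \eqref{eq:map}. We define the \emph{torsion ideal} of $X$ by
$$
\tau(X;\kk)=\{\,c\in\kk\mid c\cdot1\in p_*(H_T^{2N}(X;\kk))\,\}.
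$$
Since $p^*$ is bijective in degree $0$, we may replace $p_*$ by $\partial_{w_0}$ in this definition. A $G$-map $X'\to X$ gives an inclusion $\tau(X;\kk)\subseteq\tau(X';\kk)$. In particular every torsion ideal contains $\tau(\pt;\kk)=t(G)\kk$.

\begin{proposition}\label{prop:upper}
The ideal $\tau(X;\kk)$ kills $\Ker(X;\kk)$ and $\Cok(X;\kk)$.
\end{proposition}

\begin{proof}
Let $c\cdot1=p_*(a')$. If $p^*(b)=0$, then $cb=p_*(a'p^*(b))=0$ by the projection formula. If $a\in H_T^*(X;\kk)^I$, then right multiplication by $a$ commutes with every $\delta_\alpha$ by \eqref{eq:leibniz}. Hence
$ca=\partial_{w_0}(a')a=\partial_{w_0}(a'a)=p^*p_*(a'a)$.
\end{proof}

If $x$ is a $T$-fixed point of a closed oriented $G$-manifold $P$, we write $[x]\in H_T^{\dim P}(P;\Z)$ for its Gysin class. Since $G$ preserves the orientation, $s_i([x])=[s_ix]$. The next lemma is well known; see for instance \cite[Section 6]{Br}.

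\begin{lemma}\label{lem:flag}
The map $\Delta\mapsto\Delta([e])$ is an isomorphism $\D\to H_T^*(F;\Z)$. If $X$ admits a $G$-map to $F$, then $p_X^*$ is injective and has image $\partial_{w_0}(H_T^*(X;\kk))$.
\end{lemma}

\begin{proof}
Identify $F_T$ with $(F\times F)_G$. Then $\delta_i$ is push-pull along $q_i\times\mathrm{id}$, where $q_i$ is the $\mathbf{P}^1$-fibration of $F$ associated with $\alpha_i$. Let $O_w$ be the closure of the $G_\C$-orbit of $(e,we)$. The classes $[O_w]$ are the equivariant Schubert classes, so they form an $S$-basis, and $[O_1]=[e]$. If $l(s_iw)>l(w)$, then $q_i\times\mathrm{id}$ maps $O_w$ birationally onto a variety whose preimage is $O_{s_iw}$. By induction $\partial_w([e])=\pm[O_w]$, which proves the first assertion.

In particular $\partial_{w_0}([e])=\pm1$, so $\tau(X;\kk)=\kk$ if $X$ maps to $F$. Then $p^*$ is injective by Proposition \ref{prop:upper}, and $p_*$ is surjective by the projection formula.
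\end{proof}

\section{Optimality of the torsion index}\label{sec:lower}

\subsection*{Bundles over a surface}

Let $\Sigma_+$ be a closed disc with $r$ holes. Join the holes to the outer boundary by disjoint arcs $\gamma_1,\dots,\gamma_r$, so that cutting along the arcs leaves a disc. We make a principal $W$-bundle over $\Sigma_+$ from the trivial bundle over this disc by gluing across $\gamma_i$ with $s_i$. Let $\Sigma=\Sigma_+\cup\Sigma_-$ be the double of $\Sigma_+$, a closed oriented surface of genus $r$. Let $\tilde\Sigma\to\Sigma$ be the pullback of our bundle under the folding map $\Sigma\to\Sigma_+$.

Now let $P$ be a closed oriented $G$-manifold equipped with
\begin{itemize}
\item a smooth $G$-map $P\to F$;
\item an orientation-preserving action $\rho$ of $W$ which commutes with $G$;
\item a $T$-fixed point $x$ such that $s_ix=\rho_i(x)$ for all $i$, where $\rho_i=\rho(s_i)$.
\end{itemize}
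Let $Y(P)=\tilde\Sigma\times^WP$ be the bundle over $\Sigma$ associated with $\rho$. It is a closed oriented manifold on which $G$ acts fibrewise. Let $j\colon P\to Y(P)$ be the inclusion of the fibre over an interior point of $\Sigma_+$ off the arcs, and put
$$
\eta=j_*[x]\in H_T^*(Y(P);\Z).
$$

\begin{lemma}\label{lem:glue}
Consider $j_*\colon H_T^*(X\times P;\kk)\to H_T^{*+2}(X\times Y(P);\kk)$.
\begin{enumerate}
\item The kernel of $j_*$ is $\sum_i\im(1-\rho_i^*)$.
\item A class $j_*(a)$ lies in $\im p^*$ if and only if $a\in\im p^*+\ker j_*$.
\item The class $\eta$ is $W$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=Y(P)$, and $h_K^n(-)=H_K^n(X\times-;\kk)$ for $K=G$ or $T$. Let $Y_-\subseteq Y_1\subseteq Y$ be the parts of $Y$ over $\Sigma_-$ and over $\Sigma_-\cup\gamma_1\cup\dots\cup\gamma_r$. Folding defines a $G$-equivariant retraction $Y\to Y_-$, and hence a splitting
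\begin{equation}\label{eq:split}
h_K^*(Y)=h_K^*(Y,Y_-)\oplus h_K^*(Y_-).
\end{equation}
The surface $\Sigma$ is obtained from $\Sigma_-$ by attaching the $r$ arcs and one $2$-cell. Therefore the exact sequence of the triple $(Y,Y_1,Y_-)$ takes the form
\begin{equation}\label{eq:wang}
h_K^n(P)^{r}\longrightarrow h_K^n(P)\overset{j_*}{\longrightarrow}h_K^{n+2}(Y,Y_-)\longrightarrow h_K^{n+1}(P)^{r}.
\end{equation}
Both \eqref{eq:split} and \eqref{eq:wang} are compatible with $p^*$. The boundary of the $2$-cell runs along $\gamma_i$ twice, in opposite directions, and the two resulting trivializations of $Y$ over $\gamma_i$ differ by $\rho_i$. So the first map in \eqref{eq:wang} is $\pm(1-\rho_i^*)$ on the $i$th summand. This proves (i).

Suppose $j_*(a)=p^*(b)$ with $a$ of degree $n$. By \eqref{eq:split} we may assume $b\in h_G^{n+2}(Y,Y_-)$. The image of $b$ in $h_G^{n+1}(P)^r$ is killed by $p^*$, by exactness for $K=T$. Since $X\times P$ maps to $F$, this image is zero by Lemma \ref{lem:flag}. Thus $b=j_*(b')$ for some $b'\in h_G^n(P)$, and $a-p^*(b')\in\ker j_*$. The converse holds because $j_*$ commutes with $p^*$. This proves (ii).

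Finally, $s_i([x])=[s_ix]=\rho_i^*[x]$, so (i) gives $s_i(\eta)=j_*\rho_i^*[x]=\eta$.
\end{proof}

\subsection*{The main theorem}

By a \emph{projective $G$-manifold} we mean a connected smooth complex projective variety with an algebraic action of $G_\C$.

\begin{theorem}\label{thm:main}
Let $G$ be any compact connected Lie group.
\begin{enumerate}
\item For every $G$-space $X$ and every ring $\kk$, the kernel and the cokernel of
$p_X^*\colon H_G^*(X;\kk)\to H_T^*(X;\kk)^I$
are killed by $\tau(X;\kk)$, and hence by $t(G)$.
\item There are a projective $G$-manifold $Y$, with $H^*(Y;\Z)$ and $H_T^*(Y;\Z)$ torsion-free, and a $G$-manifold $Y'$ such that for all $X$ and $\kk$
$$
\Ann_\kk\Cok(X\times Y;\kk)=\Ann_\kk\Ker(X\times Y';\kk)=\tau(X;\kk).
$$
\item There is a projective $G$-manifold $Y''$ such that $\Ker(Y'';\Z)$ and $\Cok(Y'';\Z)$ both have exponent exactly $t(G)$.
\end{enumerate}
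\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:upper}. It shows that the annihilators in (ii) contain $\tau(X;\kk)$, whatever $Y$ and $Y'$ are.

\emph{The manifold $Y$.} Let $P$ be the product of $|W|$ copies of $F$, regarded as the set of maps $\phi\colon W\to F$, with the diagonal $G$-action. It maps to $F$ by evaluation at $1$. Put
$$
(\rho(v)\phi)(w)=\phi(v^{-1}w),\qquad x(w)=we.
$$
Then $x$ is fixed by $T$ and $s_ix=\rho_i(x)$. Let $Y=Y(P)$. A complex structure on $\Sigma$ makes $\tilde\Sigma$ a smooth projective curve. Then $Y$ is the quotient of the smooth projective variety $\tilde\Sigma\times P$ by a free algebraic action of $W$ which commutes with $G_\C$. So $Y$ is a projective $G$-manifold.

Products of Schubert classes, one from each factor, form a basis of $H^*(P;\Z)$ over $\Z$ and of $H_T^*(P;\Z)$ over $S$. They have even degree and are permuted by $\rho$. The Serre spectral sequences of $Y\to\Sigma$ and $Y_T\to\Sigma$ thus have three columns and only even rows, so they degenerate. Each $E_2$ term is a cohomology group of a finite covering of $\Sigma$, and is therefore free. Hence $H^*(Y;\Z)$ and $H_T^*(Y;\Z)$ are torsion-free. By Lemma \ref{lem:glue}(iii) and \eqref{eq:two}, it follows that $\eta$ is killed by $I$. So is its pullback $1\times\eta\in H_T^*(X\times Y;\kk)$.

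Suppose that $c\in\kk$ and $c(1\times\eta)\in\im p^*$. By Lemma \ref{lem:glue},
$$
c(1\times[x])=p^*(b)+\sum_i(a_i-\rho_i^*a_i)
$$
for some $b\in H_G^*(X\times P;\kk)$ and $a_i\in H_T^*(X\times P;\kk)$. Push this equation forward along the projection $\pi\colon X\times P\to X$. Since $\rho_i$ preserves the orientation, $\pi_*\rho_i^*=\pi_*$, and we get $c\cdot1=p_X^*\pi_*(b)$. Now $\pi$ factors through $X\times F\to X$. Under the identification $(X\times F)_G=X_T$ the latter map induces $p_X$. Hence $\pi_*(b)\in\im p_{X,*}$, which means that $c\in\tau(X;\kk)$. This proves the assertion about $Y$. It also shows that $\eta$ has order $t(G)$ in $\Cok(Y;\Z)$.

\emph{The manifold $Y'$.} Let $V=\mathfrak g\cup\{\infty\}$ be the one-point compactification of the Lie algebra and $\sigma\in H_G^{\dim G}(V;\Z)$ its Thom class. Let $O\cong F$ be a regular adjoint orbit and put $Y'=V\setminus O$. For $K=G$ or $T$, the kernel of the restriction
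$$
H_K^*(X\times V;\kk)\longrightarrow H_K^*(X\times Y';\kk)
$$
is the image of the Gysin map of $X\times O$. A class in this image vanishes on $X\times\{\infty\}$. By the Thom isomorphism it equals $b\times\sigma$, where $b$ is its integral over $V$. Thus $b\times\sigma$ vanishes on $X\times Y'$ if and only if $b$ lies in the image of the pushforward $H_K^*(X\times O;\kk)\to H_K^{*-2N}(X;\kk)$. For $K=T$ this map is onto, because $O$ has a $T$-fixed point. For $K=G$ its image is $\im p_{X,*}$. So $1\times\sigma$ restricts to an element of $\Ker(X\times Y';\kk)$ with annihilator $\tau(X;\kk)$. This completes the proof of (ii).

\emph{The manifold $Y''$.} Put $t=t(G)$. Every finite group is the fundamental group of a connected smooth complex projective variety \cite{Se}. Let $Z$ be such a variety with fundamental group $\Z/t$, with the trivial $G$-action. The torsion subgroup of $H^2(Z;\Z)$ is a cyclic direct summand of order $t$; let $z$ be a generator. Put $Y''=Y\times Z$. As $Y$ is an equivariant retract of $Y''$, the group $\Cok(Y'';\Z)$ has an element of order $t$.

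Choose $b\in H_G^*(Y;\Z)$ with $p^*(b)=t\eta$. Then $p^*(b\times z)=\eta\times tz=0$. Suppose that $m(b\times z)=0$. The cross product $H_G^*(Y;\Z)\otimes H^*(Z;\Z)\to H_G^*(Y'';\Z)$ is injective by the K\"unneth theorem, so $mb=tb'$ for some $b'\in H_G^*(Y;\Z)$. Applying $p^*$ and cancelling $t$ in the torsion-free group $H_T^*(Y;\Z)$ gives $m\eta=p^*(b')$. Hence $t$ divides $m$, and $b\times z$ is an element of $\Ker(Y'';\Z)$ of order $t$.
\end{proof}

Note that $Y$ satisfies the hypotheses of \cite[Proposition 2.1(ii)]{HS} over $\Z$, so the bound given there is optimal as well. Parts (i) and (ii) also have the following immediate consequence.

\begin{corollary}\label{cor:iff}
For a $G$-space $X$ and a ring $\kk$ the following are equivalent.
\begin{enumerate}
\item $\tau(X;\kk)=\kk$.
\item $\Ker(X';\kk)=0$ for every $G$-space $X'$ which admits a $G$-map to $X$.
\item $\Cok(X';\kk)=0$ for every $G$-space $X'$ which admits a $G$-map to $X$.
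\end{enumerate}
\end{corollary}

\section{Abelianization in a fixed degree}\label{sec:degree}

In a given degree it may be unnecessary to invert all prime factors of $t(G)$. For a prime $\ell$ dividing $t(G)$ put
$$
n_\ell=\begin{cases}3&\text{if $\pi_1(G)$ has $\ell$-torsion,}\\2\ell+3&\text{otherwise.}\end{cases}
$$
Let $i^*\colon S\otimes\kk\to H_T^*(G;\kk)=H^*(F;\kk)$ be the characteristic homomorphism. It is induced by the map $G\to\pt$, so it is $\D$-linear.

\begin{theorem}\label{thm:degree}
For a ring $\kk$ and an integer $n\ge1$ the following are equivalent.
\begin{enumerate}
\item $p_X^*\colon H_G^n(X;\kk)\to H_T^n(X;\kk)^I$ is bijective for every $G$-space $X$.
\item This map is injective for every $G$-space $X$.
\item $i^*$ is surjective in cohomological degrees less than $n$.
\item Every prime factor $\ell$ of $t(G)$ with $n_\ell\le n$ is a unit in $\kk$.
\end{enumerate}
\end{theorem}

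\begin{proof}
Clearly (i) implies (ii). Assume (ii). Taking for $X$ spheres with trivial action, we see that $H^j(BG;\kk)$ injects into $H^j(BT;\kk)$ for $j\le n$, and so vanishes for odd $j\le n$. The Serre spectral sequence of $F\to BT\to BG$ then vanishes in odd total degrees $\le n$. So all classes on the fibre of degree less than $n$ survive, which is (iii).

Assume (iii). Let $\theta$ be the orientation class of $F$. The classes $\theta_w=\partial_{w^{-1}w_0}(\theta)$ form the Schubert basis of $H^*(F;\kk)$ \cite{BGG,De}. For $l(v)\le l(w)$, the class $\partial_w(\theta_v)$ is $1$ if $v=w$ and $0$ otherwise. In particular $H^n(F;\kk)^I=0$. For $2l(w)<n$ choose homogeneous $u_w\in S\otimes\kk$ with $i^*(u_w)=\theta_w$. As $i^*$ is bijective in degree $0$, we have $u_1=1$ and $\partial_w(u_v)=\partial_w(\theta_v)$ for $l(v)\le l(w)$.

The Serre spectral sequence of $p_X$ has $E_2=H_G^*(X;\kk)\otimes_\kk H^*(F;\kk)$. The classes $u_w$ show that the rows below the $n$th consist of permanent cycles. So no nonzero differential ends in total degree $\le n$. It follows that $p_X^*$ is injective in degrees $\le n$, and that every class $a\in H_T^n(X;\kk)$ which vanishes on all fibres has the form
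$$
a=\sum_{2l(w)<n}u_w\,p^*(b_w).
$$
This applies to any $a\in H_T^n(X;\kk)^I$, since restriction to a fibre is pullback along an orbit map $G\to X$ and $H^n(F;\kk)^I=0$. If $b_w\ne0$ for some $w\neq1$, take such a $w$ of maximal length. Then $0=\partial_w(a)=p^*(b_w)$, a contradiction. Thus $a=p^*(b_1)$, and (i) holds.

It remains to compare (iii) and (iv). The cokernel of $i^*$ is $Q\otimes\kk$, where $Q$ is the cokernel over $\Z$, a finite graded group. It vanishes in degree $j$ if and only if the order of $Q^j$ is a unit in $\kk$. The first degree in which $Q/\ell Q$ is nonzero is the first positive degree in which the quotient ring
$$
H^*(F;\mathbf F_\ell)\big/\bigl(i^*\X(T)\bigr)
$$
is nonzero. The group $Q^2$ is the cokernel of the map from $\X(T)$ to the weight lattice, so it is dual to the torsion subgroup of $\pi_1(G)$. If $\ell$ does not divide its order, the quotient ring is the tensor product of the corresponding rings for the simply connected simple groups belonging to the components of the root system. For such a group, Kac \cite[Theorem 3 and Table 2]{Ka} showed that the ring is $\mathbf F_\ell$ unless $\ell$ is a torsion prime. In that case it is a truncated polynomial algebra whose lowest generator has cohomological degree $2\ell+2$. The prime factors of $t(G)$ are the torsion primes of these groups and those of $\pi_1(G)$ \cite{De}. So $Q/\ell Q$ is zero if $\ell\nmid t(G)$, and otherwise begins in degree $n_\ell-1$.
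\end{proof}

For example, if $G$ is simply connected, then \eqref{eq:map} is bijective in degrees $\le6$ for all $X$ and $\kk$.

\section{Weyl invariants}\label{sec:weyl}

Let $\Cok_W(X;\kk)$ be the cokernel of $p_X^*\colon H_G^*(X;\kk)\to H_T^*(X;\kk)^W$. It contains $\Cok(X;\kk)$. The kernel of this map was dealt with in Theorem \ref{thm:main}.

\subsection*{Arbitrary spaces}

We define $t_W(G)$ to be the order of $1$ in the abelian group
$$
\D\big/(\partial_{w_0}\D+L).
$$
This group is graded and is finitely generated in each degree, so $t_W(G)$ can be computed from the root datum by linear algebra.

\begin{theorem}\label{thm:weyl}
\begin{enumerate}
\item $t_W(G)$ is equal to $t(G)$ or to $2t(G)$.
\item $t_W(G)$ kills $\Cok_W(X;\kk)$ for all $X$ and $\kk$. There is a closed oriented $G$-manifold $X$ for which $\Cok_W(X;\Z)$ has exponent exactly $t_W(G)$.
\item Let $G$ be nonabelian. Then $t_W(G)$ is even. The map $H_G^*(X;\kk)\to H_T^*(X;\kk)^W$ is an isomorphism for all $X$ if and only if $2t(G)$ is a unit in $\kk$.
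\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $m\equiv\partial_{w_0}\Delta$ modulo $L$, with $m\in\Z$ and $\Delta\in\D$. Evaluating at $1\in S$ shows that $t(G)$ divides $m$. Evaluating at $a\in H_T^*(X;\kk)^W$ gives $ma=p^*p_*(\Delta(a))$, so $m$ kills $\Cok_W(X;\kk)$. Now choose $u\in S^N$ with $\partial_{w_0}(u)=t(G)$. Then $\partial_{w_0}u-t(G)\in I$, so $2t(G)\in\partial_{w_0}\D+L$ by \eqref{eq:two}. This proves (i) and the first half of (ii).

For the second half we apply Lemma \ref{lem:glue} to
$$
P=F\times\mathrm U(1),\qquad\rho(w)(gT,y)=(gw^{-1}T,y^{\det w}),\qquad x=(e,1),
$$
where $G$ acts trivially on the circle. Each $\rho_i$ reverses the orientation of both factors, so it preserves that of $P$. Clearly $s_ix=\rho_i(x)$. By Lemma \ref{lem:flag}, the map $\Delta\mapsto\Delta([x])$ identifies $\D$ with the odd part of $H_T^*(P;\Z)$, and $\partial_{w_0}\D$ with the odd part of $\im p^*$. Since $\rho_i$ is a $G$-map,
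$$
\rho_i^*\Delta([x])=\Delta(\rho_i^*[x])=\Delta s_i([x]).
$$
So the odd part of $\ker j_*$ corresponds to $L$. By Lemma \ref{lem:glue}(ii), $m\eta\in\im p^*$ if and only if $m\in\partial_{w_0}\D+L$. Thus $\eta$ has order $t_W(G)$ in $\Cok_W(Y(P);\Z)$.

For (iii), let $X=G\times\mathbf{RP}^2$ and let $z$ generate $H^2(\mathbf{RP}^2;\kk)=\kk/2\kk$. The orientation class $\theta\in H_T^{2N}(G;\Z)$ satisfies $w(\theta)=\pm\theta$, so $\theta\times z$ is $W$-invariant. But $\partial_{w_0}(\theta\times z)=1\times z$, and $\partial_{w_0}\in I$ because $G$ is nonabelian. Hence $\theta\times z$ has order $2$ in $\Cok_W(X;\kk)$ unless $2$ is a unit in $\kk$. This shows that $t_W(G)$ is even and that $2$ must be inverted. So must $t(G)$, by Corollary \ref{cor:iff} applied to a point. The converse follows from (i), (ii) and Theorem \ref{thm:main}(i).
\end{proof}

Thus $t_W(G)=2t(G)$ if $G$ is nonabelian and $t(G)$ is odd. The next two examples show that both values occur when $t(G)$ is even.

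\begin{example}
For $G=\mathrm{SO}(3)$ we have $S=\Z[\alpha]$ and $t(G)=2$. The product $\delta_\alpha\alpha=1+s_\alpha$ is congruent to $2$ modulo $L$, so $t_W(G)=2$.
\end{example}

\begin{example}
Let $G$ be the quotient of $\mathrm{SU}(2)^3$ by the group of triples of signs with product $1$. Write $\alpha_i=2\omega_i$ and $\lambda=\omega_1+\omega_2+\omega_3$. Then $S=\Z[\lambda,\alpha_1,\alpha_2]$. Let $\epsilon\colon S\to\mathbf F_2$ be the ring homomorphism with $\epsilon(\lambda)=1$ and $\epsilon(\alpha_i)=0$ for all $i$. For a cubic $u\in S$, the integer $\partial_{w_0}(u)$ is the coefficient of $\omega_1\omega_2\omega_3$ in $u$. It is $6$ for $\lambda^3$, and $0$ or $4$ for the other monomials in $\lambda,\alpha_1,\alpha_2$. Hence $t(G)=2$ and $\partial_{w_0}(u)\equiv2\epsilon(u)\pmod4$.

Define $\chi\colon\D\to\mathbf F_2$ by $\chi(\sum_w u_w\partial_w)=\epsilon(u_{w_0})$. The left $S$-module $L$ is spanned by the elements $\partial_w\alpha_i\delta_i$, each of which equals $\alpha_i\partial_w\delta_i$ or $2\partial_w$. So $\chi(L)=0$. By the Leibniz rule $\D=\sum_w\partial_wS$, so an element of $\partial_{w_0}\D$ of degree $0$ has the form $\partial_{w_0}u$ with $u$ cubic. Also $\chi(\partial_{w_0}u)=\epsilon(w_0(u))=\epsilon(u)$. If $\partial_{w_0}u$ is congruent to an integer $m$ modulo $L$, it follows that $\epsilon(u)=0$, and so $m=\partial_{w_0}(u)$ is divisible by $4$. Therefore $t_W(G)=4$.
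\end{example}

\subsection*{Hamiltonian manifolds}

Call a root \emph{even} if it lies in $2\X(T)$. Even roots occur precisely when $G$ has a direct factor $\mathrm{Sp}(n)$ with $n\ge1$; see \cite[Corollary 2.11]{HS}. Any other root $\alpha$ is part of a basis of $\X(T)$, because $\langle\alpha,\alpha^\vee\rangle=2$. If $\alpha$ is an even simple root, let $f_\alpha\in\X(T)$ be half the sum of the positive roots in the orbit $W\alpha$. Then $f_\alpha-s_i(f_\alpha)$ is $\alpha_i$ if $\alpha_i\in W\alpha$ and $0$ otherwise. Hence
\begin{equation}\label{eq:f}
f_\alpha\text{ is $W$-invariant modulo $2$},\qquad\delta_\alpha(f_\alpha)=1.
\end{equation}
Put $t'(G)=\lcm(2,t(G))$ if $G$ has an even root, and $t'(G)=t(G)$ otherwise.

\begin{theorem}\label{thm:hamiltonian}
The integer $t'(G)$ kills $\Cok_W(X;\kk)$ for every closed Hamiltonian $G$-manifold $X$ and every $\kk$. There is such an $X$, which is moreover projective, for which $\Cok_W(X;\Z)$ has exponent exactly $t'(G)$.
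\end{theorem}

\begin{proof}
Bai and Pomerleano \cite[Theorem 1.3(1)]{BP} proved that for such $X$ there is an isomorphism of $S$-modules $H_T^*(X;\kk)\cong S\otimes H^*(X;\kk)$. So a root which is not even acts injectively on $H_T^*(X;\kk)$. Let $a\in H_T^*(X;\kk)^W$. By \eqref{eq:two}, $\delta_\alpha(a)=0$ unless $\alpha$ is even. If there are no even roots, then $I$ kills $a$, and $t(G)a\in\im p^*$ by Theorem \ref{thm:main}.

Otherwise write $G=G_1\times G_2$, where $G_1$ is a product of groups $\mathrm{Sp}(n)$ and $G_2$ has no even roots. Let $w_1$ be the longest Weyl group element of $G_1$. Since $t(G_1)=1$, there is a polynomial $u$ in the weights of $G_1$ with $\partial_{w_1}(u)=1$. Put $\psi=\partial_{w_1}u\in\D$. We have $\delta_i\psi=0$ for the simple roots of $G_1$ and $\delta_i\psi=\psi\delta_i$ for those of $G_2$. So $I$ kills $\psi(a)$. Since $1-\psi\in I$, \eqref{eq:two} gives $2a=2\psi(a)$. Hence $t'(G)a=t'(G)\psi(a)\in\im p^*$.

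For the lower bound take $X=Y\times Z$, where $Y$ is as in Theorem \ref{thm:main} and $Z$ is a projective manifold with trivial action and fundamental group $\Z/2$. This manifold is Hamiltonian: a moment map is induced by the sum of the moment maps of the $|W|$ copies of $F$. As $Y$ is a retract of $X$, the group $\Cok_W(X;\Z)$ has an element of order $t(G)$. If $\alpha$ is an even simple root and $z\in H^2(Z;\Z)$ has order $2$, then by \eqref{eq:f} the class $f_\alpha z$ is $W$-invariant and $\delta_\alpha(f_\alpha z)=z\ne0$. So in this case $\Cok_W(X;\Z)$ also has an element of order $2$.
\end{proof}

\subsection*{An ideal which detects the difference}

Let $t(G)$ be a unit in $\kk$. After \cite[Lemma 2.8]{HS}, Holm and Sjamaar ask whether for every $G$ there is an ideal $J$ of $S\otimes\kk$ with the following property: a $\D\otimes\kk$-module $A$ satisfies $A^W=A^I$ if and only if $J$ kills no nonzero element of $A$. They find such an ideal for seven groups of low rank. We show that $J=(2,d)$ always works. This also turns the sufficient conditions of \cite[Theorem 2.10]{HS} into a necessary and sufficient one.

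\begin{theorem}\label{thm:ideal}
Let $t(G)$ be a unit in $\kk$ and let $A$ be a left $\D\otimes\kk$-module. Then $A^W=A^I$ if and only if no nonzero element of $A$ is killed by both $2$ and $d$. In particular, $p_X^*\colon H_G^*(X;\kk)\to H_T^*(X;\kk)^W$ is an isomorphism if and only if no nonzero class in $H_T^*(X;\kk)$ is killed by both $2$ and $d$.
\end{theorem}

\begin{proof}
The ``if'' part follows from \eqref{eq:two}. Conversely, suppose that $(2,d)$ kills a nonzero element of $A$. Then $t(G)$ is odd. We regard $A$ as a module over $\D[1/t(G)]$, and for the rest of the proof we invert $t(G)$ in $S$, $\D$, $I$ and $L$ without changing the notation.

By \cite[Th\'eor\`eme 2]{De}, $S$ is free of rank $|W|$ over $S^W$ and $\D=\End_{S^W}(S)$. Hence $S=\D/I$ is a projective $\D$-module, and taking $I$-invariants is an equivalence from $\D$-modules to $S^W$-modules, with inverse $S\otimes_{S^W}-$; see the proof of \cite[Theorem 2.6]{HS}. Put $M=I/L$. The sequence $0\to M\to\D/L\to S\to0$ splits, so
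$$
A^W/A^I\cong\Hom_\D(M,A)\cong\Hom_{S^W}(M^I,A^I).
$$
As $S^W$-modules, $M$ and $A$ are sums of $|W|$ copies of $M^I$ and $A^I$. It therefore suffices to find a nonzero $S$-linear map $M\to A$.

Since $S$ is Noetherian, $A$ has a submodule $S/\mathfrak q$, where $\mathfrak q$ is a prime ideal containing $2$ and $d$. We claim that $M_{\mathfrak q}\ne0$. Granting this, Nakayama's lemma shows that the finitely generated module $M/\mathfrak qM$ has positive rank over the domain $S/\mathfrak q$. It then has a nonzero map to $S/\mathfrak q$, as required.

To prove the claim we find a root $\alpha$ such that $v\delta_\alpha\in L$ implies $v\in\mathfrak q$, for $v\in S$. If $G$ has an even root, take $\alpha$ even and simple. By \eqref{eq:f}, $L$ kills the image of $f_\alpha$ in the $\D$-module $S/2S$. So $v\delta_\alpha\in L$ implies $v=v\delta_\alpha(f_\alpha)\in2S\subseteq\mathfrak q$.

If $G$ has no even root, then $d$ is nonzero in the domain $S/2S$. Take for $\alpha$ a factor of $d$ which lies in $\mathfrak q$. The ideal $(2,d)$ is stable under $\D$, because $\delta_\beta(d)=2d/\beta$ for every root $\beta$. Choose $u\in S^N$ with $\partial_{w_0}(u)=1$ and put $f=\sum_{\det w=1}w(u)$. For every reflection $s$, Demazure's formula $d\,\partial_{w_0}=\sum_w\det(w)w$ gives
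$$
f-s(f)=\sum_{w\in W}\det(w)w(u)=d.
$$
So $L$ kills the image of $f$ in $S/(2,d)$, and $\delta_\alpha(f)=d/\alpha$. Thus $v\delta_\alpha\in L$ implies $vd/\alpha\in(2,d)$, and hence $v\in(2,\alpha)\subseteq\mathfrak q$. This proves the claim.

The last assertion follows because \eqref{eq:map} is an isomorphism when $t(G)$ is a unit.
\end{proof}

\end{document}
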